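# Global solutions of stochastic time-fractional Burgers equations with unbounded multiplicative white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved global solvability of the stochastic time-fractional Burgers equation when the noise coefficient is dominated, uniformly in $u$, by an $L_p$ function. We remove this domination. For general random coefficients we allow sublinear growth of the noise coefficient. Under a structural condition, which covers constant coefficients in every admissible dimension, we allow linear and superlinear growth. For the classical stochastic Burgers equation on $\mathbb R$ this gives global solutions for every growth exponent below $3/2$, with no sign condition.

## 1. Introduction

We study
$$
\partial_t^\alpha u=Lu+\operatorname{div}\big(\bar b\,F(u)\big)+\partial_t^\beta\int_0^t\sigma(u)\,dW,\qquad u(0)=u_0, \tag{1.1}
$$
on $\mathbb R^d$. Here $L=a^{ij}\partial_{ij}+b^i\partial_i+c$, $\dot W$ is space-time white noise, and $0<\alpha\le1$. Put
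$$
c_0=\frac{(2\beta-1)_+}{\alpha},\qquad \gamma_*=2-c_0-\frac d2,\qquad N=d+\frac2\alpha .
$$
We always assume $\gamma_*>0$, as in [1] and in the linear theory [2].

### Previous results

To my knowledge, the best global result for $\alpha<1$ is Han's [1]. It treats $F(u)=u^2/2$, with $\bar b^i$ independent of $x^i$, and a Lipschitz $\sigma$ satisfying
$$
\sup_u|\sigma(t,x,u)|\le h(t,x),\qquad h\in L_p. \tag{1.2}
$$
The solution takes values in $H_p^\gamma$, where $\gamma<\gamma_*\wedge1$ and $p$ is a sufficiently large power of $2$.

The recent papers [3, 4] concern rough time-fractional Burgers-type equations in one dimension. In [3] the noise is additive, and global existence is proved for bounded nonlinearities.

For $\alpha=\beta=d=1$, the standard global results [5, 6, 7] also assume that $\sigma$ is bounded. For nonnegative solutions and the convection term $|u|^\lambda u_x$, Han [8] treats bounded $\sigma$ when $\lambda\le1$, and $\sigma=|u|^\theta$ with $1\le\theta<3/2$ when $\lambda<1$. The second result excludes the Burgers case $\lambda=1$. Agresti, Germ and Veraar [9] give a local theory for unbounded coefficients.

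### Hypotheses and theorem

Fix $K\ge1$. All coefficients are predictable functions of $(\omega,t,x)$.

**(H1)** The matrix $a$ is symmetric and $a\ge K^{-1}I$. The $C^2(\mathbb R^d)$ norms of $a,b,c,\bar b$ are at most $K$, and $\operatorname{div}\bar b=0$.

**(H2)** $F\in C^1(\mathbb R)$, $F(0)=0$, and $|F'(r)|\le K(1+|r|)^\lambda$, where $0<\lambda\le K$.

**(H3)** There are $\theta\ge0$ and a predictable $h\ge 0$, with $\mathbb E\int_0^T\|h\|_{L_p}^pdt<\infty$ for all $T$, such that
$$
|\sigma(0)|\le h,\qquad |\sigma(r)|\le h+K(1+|r|)^\theta,\qquad |\sigma(r)-\sigma(r')|\le K(1+|r|+|r'|)^K|r-r'|.
$$

**(H4)** $0<\gamma<\gamma_*$, $p>N/(\gamma\wedge1)$, and $u_0\in L_p(\Omega,\mathcal F_0;H_p^\gamma)$.

We also assume one of the following two conditions.

**(A)** $\theta+\lambda\chi<1$, where $\chi=\max\{1-\gamma_*,\,c_0/2\}\in[0,1)$.

**(B)** $\theta<1+\lambda\min\{\gamma_*,1/2\}$, and:

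- $\bar b=(\bar b^1,0,\dots,0)$, with $\bar b^1\ge1/K$ everywhere or $\bar b^1\le-1/K$ everywhere;
- among the coefficients of $L$, only $a^{11},b^1,c$ may depend on $x^1$;
- $\big|F(r)-|r|^{1+\lambda}\big|\le K(1+|r|)^{1+\lambda'}$ for some $\lambda'\in[0,\lambda)$.

A constant factor in $F$ can be absorbed into $\bar b$. Thus (B) allows every nonconstant polynomial flux of even degree.

Let $I^\kappa$ be the Riemann–Liouville integral, and let $C_0$ be the continuous functions vanishing at infinity. A *solution* is an adapted process with paths in $C([0,\infty);L_p\cap C_0)$ such that, for each $\varphi\in C_c^\infty$ and a.e. $(\omega,t)$,
$$
(u(t)-u_0,\varphi)=I^\alpha\big(Lu+\operatorname{div}(\bar bF(u)),\varphi\big)(t)+\int_0^t\!\!\int\frac{(t-s)^{\alpha-\beta}}{\Gamma(1+\alpha-\beta)}\,\sigma(u)\varphi\,W(ds,dx).
$$
This is the weak formulation used in [1, 2].

**Theorem 1.** *Assume (H1)–(H4) and either (A) or (B). Then (1.1) has a unique global solution. There are bounded stopping times $T_n\uparrow\infty$ with $\mathbb E\int_0^{T_n}\|u\|^p_{H_p^\gamma}dt<\infty$. Almost surely, for all $T$,*
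$$
u\in C^{\alpha\nu-1/p}\big([0,T];H_p^{\gamma-2\nu}\big),\qquad \frac1{\alpha p}<\nu\le\frac\gamma2. \tag{1.3}
$$

### What is new

1. **Linear and superlinear noise.** Under (B), condition (1.2) is unnecessary. Every Lipschitz $\sigma$ with $\sigma(0)\in L_p$ is allowed, and so are superlinear ones. For the Burgers flux, (B) covers all constant coefficients with $\bar b\ne0$, after a rotation. In $d=1$ it covers every $L$ in (H1), provided $\bar b$ has one sign and stays away from zero.

2. **General coefficients.** The existence and uniqueness theorem of [1] is contained in the case $\lambda=1$, $\theta=0$ of (A). For the same coefficients we allow every $\theta<1-\chi$. If $d\le2$ and $\beta\le1/2$, then $\chi=0$, so every polynomial flux and every $\theta<1$ are allowed.

3. **The classical equation.** The equation $u_t=u_{xx}+(|u|^{1+\lambda})_x+\sigma(u)\dot W$ is globally solvable for all $\lambda>0$ and $\theta<1+\lambda/2$. For Burgers this is $\theta<3/2$. For $\lambda>1$ the range goes beyond $3/2$, the exponent above which the equation without convection can blow up [10].

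4. **Regularity.** The restrictions $p=2^k$, $p>d/(1-\gamma)$ and $\gamma<1$ of [1] are removed. Suppose the hypotheses hold for all $\gamma<\gamma_*$ and all large $p$. Then (1.3) gives every Hölder exponent below $\gamma_*$ in space and below $\alpha\gamma_*/2$ in time. For $d=1$ and $\beta\le1/2$, the spatial threshold rises from $1$ to $3/2$.

For $\beta\ge1/2$, the model equation with $L=\Delta$, constant $\bar b$ and pure powers is invariant under $u\mapsto\ell^{1/\lambda}u(\ell^{2/\alpha}t,\ell x)$ exactly when $\theta=1+\lambda\gamma_*$. So (B) covers its whole subcritical range when $\gamma_*\le1/2$.

I do not treat the endpoint exponents, nor linear growth for arbitrary $\bar b$. I also do not claim the additional time regularity $1/2-\beta$ stated in [1] for $\beta<1/2$. That gain cannot hold in general up to $t=0$. Indeed, if $\sigma=\bar b=0$, $L=\Delta$ and $u_0\in C_c^\infty$, then $u(t)-u_0\sim t^\alpha\Delta u_0/\Gamma(1+\alpha)$ for every $\beta$.

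### Method

At amplitude $M$ the transport speed is $\Lambda=M^\lambda$. Under (B) we subtract a stochastic convolution with the artificial damping $\Lambda|\partial_1|$. We then control the remainder by a one-sided estimate that tolerates rough errors in the flux.

The truncation and pathwise splitting follow [1, 6]. Damping a stochastic convolution by a large constant is a classical device [11]. The one-sided estimate is a version of Oleinik's inequality [12], proved by the tripling of variables of Ishii and Lions [13]. Under (A) we use De Giorgi's iteration instead, as adapted to fractional time derivatives by Zacher [14].

## 2. Linear estimates

Fix $T$. Write $X_q^s(t)=L_q((0,t);H_q^s)$, omitting $s$ when $s=0$ and $t$ when $t=T$. The norm $\|\cdot\|_{\sup}$ is the supremum over $[0,T]\times\mathbb R^d$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Constants $C$ never depend on $\omega$, $M$ or $\Lambda$.

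The Mittag-Leffler functions satisfy $|E_{\alpha,b}(z)|\le C/(1+|z|)$ in a sector around the negative axis [15, Theorem 1.6]. By Cauchy's estimates,
$$
|\partial_x^nE_{\alpha,b}(-x)|\le C(1+x)^{-1-n},\qquad x\ge0. \tag{2.1}
$$

We also use the fractional Gronwall lemma. If $\varphi\in L_1$ and $0\le\varphi\le\psi+AI^\kappa\varphi$, then iteration gives $\varphi\le\sum_{n\ge 0}A^nI^{n\kappa}\psi$. For constant $\psi$ and $0<\kappa\le1$, this is at most $C\psi\exp(A^{1/\kappa}T)$.

**Lemma 2.** *Let $q\ge2$, $0\le s\le4$ and $f\in X_q^{s-2}$. There is a unique $w=\mathcal Rf\in X_q^s$ with $w=I^\alpha(Lw+f)$. For $t\le T$ and $0<\nu\le1$,*
$$
\|w\|_{X_q^s(t)}\le C\|f\|_{X_q^{s-2}(t)}, \tag{2.2}
$$
$$
\|w\|^q_{X_q^{s-2\nu}(t)}\le C\,I^{\alpha\nu}\big[\|f\|^q_{X_q^{s-2}(\cdot)}\big](t), \tag{2.3}
$$
$$
\|w\|_{C^{\alpha\nu-1/q}([0,T];H_q^{s-2\nu})}\le C\|f\|_{X_q^{s-2}}\qquad\text{if }\alpha\nu>1/q. \tag{2.4}
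$$
*The operator $\mathcal R$ is causal, preserves predictability, and does not depend on $s$ or $q$.*

*Proof.* For $s=2$, unique solvability and (2.2) hold for bounded, uniformly elliptic coefficients that are measurable in $t$ and uniformly continuous in $x$. This is [16, Theorem 2.4] for $\alpha<1$ and [17] for $\alpha=1$. The zero initial condition used there is equivalent to the integral form; see [2, Section 2]. Causality follows from uniqueness on subintervals.

For any $s$, (2.2) implies (2.3) and (2.4). To see this, write
$$
w(t)=\int_0^tP(t-r)\big(f+(L-\Delta)w\big)(r)\,dr,\qquad P(t)=t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha\Delta).
$$
By (2.1) and Mikhlin's theorem, $\|P(t)\|+t\|P'(t)\|\le Ct^{\alpha\nu-1}$ as operators $H_q^{s-2}\to H_q^{s-2\nu}$. Jensen's inequality gives (2.3), and Hölder's inequality gives (2.4).

Put $J=1-\Delta$ and $B=JL-LJ$. The operator $B$ has order three, bounded coefficients and Lipschitz leading coefficients. Hence it maps $H_q^3\to L_q$ and $H_q^2\to H_q^{-1}$.

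For $s=4$, the equation for $y=Jw$ is $y=\mathcal R(Jf+BJ^{-1}y)$. By (2.3) with $(s,\nu)=(2,\frac12)$, its Neumann series converges in $X_q^1$. Then $y\in X_q^2$ by (2.2). Interpolation gives $2\le s\le4$.

For $s=0$, the equation for $y=J^{-1}w$ is $y=\mathcal R(J^{-1}f-J^{-1}By)$. By (2.3) with $(s,\nu)=(3,\frac12)$, it is uniquely solvable in $X_q^2$. Interpolation gives $0\le s\le2$.

The constants are uniform along the segment from $\Delta$ to $L$. So $\mathcal R$ is obtained from the solution operator for $\Delta$ by finitely many Neumann series. This proves predictability and independence of $s,q$. ∎

Let $\Lambda\ge1$, and let $\mathcal D$ be the Fourier multiplier with one of the symbols
$$
\mathfrak d(\xi)=1,\qquad \mathfrak d_A(\xi)=\Lambda\langle\xi\rangle,\qquad \mathfrak d_B(\xi)=1+\Lambda|\xi_1|.
$$
Write $m(\xi)$ for $|\xi|^2$ plus the chosen symbol, so that $m\ge\langle\xi\rangle^2$. Define
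$$
\widehat Q(t,\xi)=t^{\alpha-\beta}E_{\alpha,1+\alpha-\beta}(-m(\xi)t^\alpha),\qquad \Sigma_\delta^2=\int m(\xi)^{-\delta-d/2}d\xi.
$$
For predictable $g$, set
$$
z(t,x)=\int_0^t\!\!\int Q(t-r,x-y)g(r,y)\,W(dr,dy),\qquad \zeta=z+\mathcal R(L-\Delta)z.
$$
Let $\mathcal H$ be the Hilbert transform in $x^1$, so that $|\partial_1|=\partial_1\mathcal H$.

**Lemma 3.** *Let $q\ge2$, $s\ge0$, $\delta>0$ and $\kappa=\alpha(\gamma_*-s-\delta)>0$. For $v\in\{z,\zeta\}$,*
$$
\mathbb E\|v\|^q_{X_q^s(t)}\le C\Sigma_\delta^q\,I^\kappa\big[\mathbb E\|g\|^q_{X_q(\cdot)}\big](t), \tag{2.5}
$$
$$
\mathbb E\|v\|^q_{C^{\alpha\nu-1/q}([0,T];H_q^{s-2\nu})}\le C\Sigma_\delta^q\,\mathbb E\|g\|^q_{X_q}\qquad\text{if }\tfrac1{\alpha q}<\nu\le\tfrac s2. \tag{2.6}
$$
*If $\delta+N/q<\gamma_*$, then $z,\zeta,\mathcal Hz$ have paths in $C([0,T];C_0)$, and*
$$
\mathbb E\big(\|z\|_{\sup}+\|\zeta\|_{\sup}+\|\mathcal Hz\|_{\sup}\big)^q\le C\Sigma_\delta^q\,\mathbb E\|g\|_{X_q}^q. \tag{2.7}
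$$
*For every choice of $\mathcal D$, the unique solution of $\partial_t^\alpha y=Ly+\partial_t^\beta\int_0^tg\,dW$ with $y(0)=0$ is*
$$
\mathcal Sg=\zeta+\mathcal R\mathcal Dz. \tag{2.8}
$$

*Proof.* By (2.1), $|\widehat Q|+t|\partial_t\widehat Q|\le Ct^{\alpha-\beta}(1+mt^\alpha)^{-1}$. Put $\vartheta=s+\delta+d/2\in(0,2)$. Then
$$
(1+mt^\alpha)^{-2}\le(mt^\alpha)^{-\vartheta},\qquad \langle\xi\rangle^{2s}\le m^s,\qquad 2\alpha-2\beta-\alpha\vartheta\ge\kappa-1.
$$
By Plancherel's theorem, $k=J^{s/2}Q$ satisfies
$$
\|k(t)\|_2^2+t^2\|\partial_tk(t)\|_2^2\le C\Sigma_\delta^2t^{\kappa-1}. \tag{2.9}
$$
The Burkholder and Minkowski inequalities give
$$
\mathbb E\|z(t)\|^q_{H_q^s}\le C\,\mathbb E\Big(\int_0^t\|k(t-r)\|_2^2\|g(r)\|_q^2dr\Big)^{q/2}.
$$
Jensen's inequality and integration in $t$ yield (2.5) for $z$.

Now take $k=J^{s/2-\nu}Q$, extended by zero to $t<0$. It satisfies (2.9) with $\kappa'=\kappa+2\alpha\nu<2$ in place of $\kappa$. Hence
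$$
\int_0^T\|k(t)-k(t-r)\|_2^2dt\le C\Sigma_\delta^2r^{\kappa'}.
$$
The same argument, with Young's inequality in time, gives
$$
\mathbb E\|z-z(\cdot-r)\|^q_{X_q^{s-2\nu}}\le C\Sigma_\delta^qr^{q\kappa'/2}\,\mathbb E\|g\|_{X_q}^q.
$$
Since $\kappa'/2>\alpha\nu$, the embedding $W_q^{\alpha\nu}\subset C^{\alpha\nu-1/q}$ in time yields (2.6) for $z$. Lemma 2 transfers both estimates to $\zeta$.

For (2.7), choose $N/q<s<\gamma_*-\delta$ and $\nu>1/(\alpha q)$ with $s-2\nu>d/q$. Then use Sobolev embedding and the boundedness of $\mathcal H$ on $H_q^{s-2\nu}$.

Finally, the power series gives $\widehat Q+mI^\alpha\widehat Q=t^{\alpha-\beta}/\Gamma(1+\alpha-\beta)$. By stochastic Fubini,
$$
\partial_t^\alpha z=(\Delta-\mathcal D)z+\partial_t^\beta\int_0^tg\,dW.
$$
This gives (2.8). Uniqueness follows pathwise from Lemma 2. ∎

**Lemma 4.** *For every $\delta>0$ we have $\Sigma_\delta\le C$. Moreover:*

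- *for $\mathfrak d_A$, $\Sigma_\delta\le C\Lambda^{-\delta'}$ if $0<\delta'<\min\{\delta,\ \delta/2+d/4\}$;*
- *for $\mathfrak d_B$, $\Sigma_\delta\le C\Lambda^{-\delta}$ if $0<\delta<1/2$.*

*Proof.* The first claim follows from $m\ge\langle\xi\rangle^2$. For $\mathfrak d_A$, use $m\ge\Lambda^r\langle\xi\rangle^{2-r}$ with $r=2\delta'/(\delta+d/2)<1$. For $\mathfrak d_B$, integrate out $\xi_2,\dots,\xi_d$ to get
$$
\Sigma_\delta^2\le C\int_{\mathbb R}(\Lambda|\xi_1|+\xi_1^2)^{-\delta-1/2}d\xi_1=C\Lambda^{-2\delta}.\qquad∎
$$

Suppose now that $y$ has paths in $X_p(\tau)$ and solves
$$
\partial_t^\alpha y=Ly+f+\partial_t^\beta\int_0^tg\,dW,\qquad y(0)=0,
$$
up to a stopping time $\tau\le T$. Extend $f$ and $g$ by zero after $\tau$. By pathwise uniqueness, $y=\mathcal Rf+\mathcal Sg$ on $[0,\tau]$. Lemmas 2 and 3, with $\mathfrak d=1$, give a fixed $\kappa\in(0,1]$ such that
$$
\mathbb E\|y\|^p_{X_p(t\wedge\tau)}\le C\,I^\kappa\Big[\mathbb E\|f\|^p_{X_p^{-1}(\cdot\wedge\tau)}+\mathbb E\|g\|^p_{X_p(\cdot\wedge\tau)}\Big](t). \tag{2.10}
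$$

## 3. Truncation and localization

From now on $M\in\{1,2,4,\dots\}$. Let $\pi_M$ be the projection onto $[-M,M]$, and put $F_M=F\circ\pi_M$ and $\sigma_M=\sigma\circ\pi_M$. Both have Lipschitz constant at most $CM^K$. By (2.10), some power of the map
$$
u\mapsto u_0+\mathcal R\big(Lu_0+\operatorname{div}(\bar bF_M(u))\big)+\mathcal S\sigma_M(u)
$$
is a contraction on the predictable elements of $L_p(\Omega;X_p)$. Let $u_M$ be its fixed point. The Picard iterates, and hence $u_M$, do not depend on the admissible pair $(p,\gamma)$.

Lemmas 2 and 3 give $u_M\in L_p(\Omega;X_p^{\gamma\wedge1})$. If $\gamma>1$, this implies $F_M(u_M)\in L_p(\Omega;X_p^1)$. So in all cases the flux term belongs to $L_p(\Omega;X_p^{\gamma-2})$. Therefore $u_M\in L_p(\Omega;X_p^\gamma)$, and $u_M$ satisfies (1.3). Since $\gamma>N/p$, its paths lie in $C([0,T];L_p\cap C_0)$.

Set
$$
\tau_M=\inf\{t:\|u_M(t)\|_\infty\ge M\}\wedge T.
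$$
By (2.10) and Gronwall's lemma, the truncated equation has at most one solution up to any stopping time. Hence the $\tau_M$ increase, and setting $u=u_M$ on $[0,\tau_M]$ is consistent. Uniqueness for (1.1) also follows: stop a given solution when the sum of its $L_p$ and $L_\infty$ norms reaches $M$.

Since $T$ is arbitrary, Theorem 1 reduces to the following claim:
$$
\text{almost surely, }\tau_M=T\text{ for all large }M. \tag{3.1}
$$

Fix $R_0\ge1$ and put
$$
\rho=\inf\Big\{t:\sup_{|x|\ge R_0}|u_1(t,x)|\ge1\Big\}\wedge T,
$$
where $u_1$ is the solution truncated at $M=1$. Since $u_1\in C([0,T];C_0)$, we have $\mathbb P(\rho=T)\to1$ as $R_0\to\infty$. It is therefore enough to prove (3.1) on $\{\rho=T\}$. Constants may now depend on $R_0$. Write $\tau=\tau_M\wedge\rho$.

**Lemma 5.** *There is $D$ such that $\mathbb E\|u\|^p_{X_p(\tau)}\le CM^D$ for all $M$.*

*Proof.* Take a smooth $\psi:\mathbb R^d\to[0,1]$ equal to $0$ on $B_1$ and to $1$ outside $B_2$. For $R\ge R_0$, put
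$$
\varpi=e^{R\psi(x/R)},\qquad y=\varpi(u_M-u_1).
$$
The derivatives of $\log\varpi$ are bounded uniformly in $R$. So $\varpi L\varpi^{-1}$ satisfies the assumptions on $L$ uniformly in $R$, and
$$
\|\varpi\operatorname{div}(\bar bv)\|_{H_p^{-1}}\le C\|\varpi v\|_p.
$$
For $0<t\le\rho$ we have $|u_1|\le1$ outside $B_{R_0}$. Hence
$$
|F_M(u_M)-F_1(u_1)|+|\sigma_M(u_M)-\sigma_1(u_1)|\le CM^K\big(|u_M-u_1|+M1_{B_{R_0}}\big).
$$
Note that $\varpi=1$ on $B_{R_0}$. By (2.10), the finite function $\varphi(t)=\mathbb E\|y\|^p_{X_p(t\wedge\rho)}$ satisfies $\varphi\le CM^{Kp}I^\kappa(\varphi+M^p)$. Thus
$$
\varphi(T)\le CM^p\exp(CM^{Kp/\kappa}).
$$
Use $|u|\le M$ inside $B_{2R}$ and $u=u_1+e^{-R}y$ outside it. This gives
$$
\mathbb E\|u\|^p_{X_p(\tau)}\le CM^pR^d+C+Ce^{-pR}\varphi(T).
$$
Choose $R=R_0+M^{1+Kp/\kappa}$. ∎

Split $g=\sigma(u)1_{0<t\le\tau}$ as $g_1+g_2$, where $g_1=g1_{|g|\le2h}$. Where $g_2\neq0$ we have $h<|g|/2$. So (H3) gives both $|g_2|\le CM^\theta$ and $|g_2|\le CM^K|u|$. By Lemma 5, for every $q\ge p$,
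$$
\mathbb E\|g_1\|^p_{X_p}\le C,\qquad \big(\mathbb E\|g_2\|^q_{X_q}\big)^{1/q}\le CM^{\theta+D_1/q}, \tag{3.2}
$$
where $D_1=D+Kp$ does not depend on $q$. We write $z_j,\zeta_j$ for the processes of Lemma 3 built from $g_j$.

Below, "eventually" means "almost surely, for all sufficiently large dyadic $M$". By Markov's inequality and Borel–Cantelli, a bound $\mathbb E|Z_M|\le CM^r$ implies $|Z_M|\le M^{r'}$ eventually, for every $r'>r$.

## 4. A one-sided estimate

This section is deterministic. For a smooth function $y$ that is constant on $(-\infty,0]$, and $\alpha<1$, we have Marchaud's formula
$$
\partial_t^\alpha y(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{y(t)-y(t-r)}{r^{1+\alpha}}dr. \tag{4.1}
$$

**Lemma 6.** *Let $t_0>0$ and $y=I^\alpha\Phi$ with $\Phi\in L_\infty(0,t_0)$. If $y(t)<y(t_0)$ for all $t<t_0$, then $\operatorname{ess\,limsup}_{t\uparrow t_0}\Phi(t)\ge0$.*

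*Proof.* Extend $y$ and $\Phi$ by zero to $t<0$. Mollify them with a nonnegative kernel supported in $(0,1/n)$. Then $y_n=I^\alpha\Phi_n$, and the maximum points $t_n$ of $y_n$ on $[0,t_0]$ tend to $t_0$. By (4.1), or directly if $\alpha=1$, we have $\Phi_n(t_n)\ge0$. ∎

Write points as $(y,x')\in\mathbb R\times\mathbb R^{d-1}$. Let $C_0^2$ be the functions whose derivatives of order at most two belong to $C_0$.

**Proposition 7.** *Given $\lambda>0$ and $A\ge1$, there are $\eta_0,C_*>0$, depending only on $\lambda,A,\alpha,T$, with the following property. Let $0<\eta\le\eta_0$ and $\tau\le T$. Suppose $V\in C([0,\tau];C_0^2)$ satisfies*
$$
V=I^\alpha\Big(\mathcal LV+\partial_y\big(\varsigma^2V_y-\mathfrak b|V|^{1+\lambda}+G\big)+f\Big), \tag{4.2}
$$
*where all coefficients are measurable and:*

- *$\mathcal L$ is a second-order operator with nonnegative leading matrix, no zero-order term, and bounded coefficients independent of $y$;*
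- *$\mathfrak b=\mathfrak b(t,x')\in[1/A,A]$;*
- *$\varsigma$ and $G$ are $C^1$ in $y$, with $0\le\varsigma\le A\eta$, $|\varsigma_y|\le A$, $|G|\le A\eta$, and $G_y$ bounded;*
- *$|f|\le A(\eta+|V|)$ and $|V|\le2$;*
- *$|V(t,y,x')-V(t,\tilde y,x')|\le\eta^{-A}|y-\tilde y|^{1/2}$.*

*Then, for $t\le\tau$,*
$$
\|V(t)\|_\infty\le\tfrac14+C_*I^\alpha\big[\|V(\cdot)\|_\infty\big](t).
$$

*Proof.* Put $\mu=2+\lambda$ and $\phi=\eta^{1/(\mu+2)}$, and assume $\eta\le1$. On $[-2,2]$, the second derivative of $|r|^{1+\lambda}$ is at least a positive multiple of $|r|^\lambda$. Integrating twice gives $c_1>0$ such that
$$
|r|^{1+\lambda}+|r'|^{1+\lambda}-2\Big|\frac{r+r'}2\Big|^{1+\lambda}\ge c_1|r-r'|^\mu,\qquad |r|,|r'|\le2. \tag{4.3}
$$
Fix $B$ with $c_1B^\mu\ge3A^2$.

**Step 1: tripling of variables.** For $y_0,y_1,y_2\in\mathbb R$, put $s=y_1-y_2$ and $\ell=y_1+y_2-2y_0$. Define
$$
\Theta=\int_{y_0}^{y_1}V(t,y,x')\,dy+\int_{y_0}^{y_2}V(t,y,x')\,dy,
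$$
$$
\Pi=\Pi_0+B|s|^{1+1/\mu},\qquad \Pi_0=\sqrt{\phi^2s^2+16\ell^2}.
$$
We claim that $\Theta\le\Pi$ when $\eta$ is small.

Suppose not. Since $|\Theta|\le2\max\{|s|,|\ell|\}$, wherever $\Theta>\Pi$ we have
$$
|\ell|<|s|/2,\qquad B|s|^{1/\mu}<2. \tag{4.4}
$$
Also $V$ vanishes at spatial infinity, uniformly in $t$. So $\Theta-\Pi$ attains a positive maximum. Choose a maximum point with the smallest time $t_0$. Then $t_0>0$, because $V(0)=0$. By symmetry assume $s>0$. The function $\Pi$ is smooth near this point, and $|y_i-y_j|\le s$ for all $i,j$.

Freeze the spatial variables at this point, and let the subscript $i$ denote evaluation at $(y_i,x')$. Integrating (4.2) gives $\Theta=I^\alpha\Phi$, where
$$
\Phi=\Big(\int_{y_0}^{y_1}+\int_{y_0}^{y_2}\Big)(\mathcal LV+f)\,dy+\sum_i\epsilon_i\big(\varsigma^2V_y-\mathfrak b|V|^{1+\lambda}+G\big)_i
$$
and $(\epsilon_0,\epsilon_1,\epsilon_2)=(-2,1,1)$.

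As $t\uparrow t_0$, we may replace $V$ and its derivatives in $\Phi(t)$ by their values at $t_0$, at the cost of $o(1)$. The coefficients remain evaluated at time $t$. We now estimate each term.

*The flux.* The first-order conditions at the maximum are
$$
V_1=\Pi_\ell+\Pi_s,\qquad V_2=\Pi_\ell-\Pi_s,\qquad V_0=\Pi_\ell.
$$
Thus $V_0=(V_1+V_2)/2$. Moreover $16|\ell|/\Pi_0=|V_0|\le2$, which forces $\phi s\ge\Pi_0/2$. Therefore
$$
V_1-V_2=2\Pi_s\ge\phi+Bs^{1/\mu}.
$$
By (4.3), the flux contributes at most $-(c_1/A)(\phi^\mu+B^\mu s)$.

*The operator $\mathcal L$.* The penalty $\Pi$ does not depend on $x'$, and it is invariant under a common translation of the $y_i$. So $\Theta$ itself has a maximum with respect to these $d$ variables. Since the coefficients of $\mathcal L$ do not depend on $y$, its contribution is nonpositive.

*The variable diffusion.* Apply the second-order condition in the direction $(\varsigma_0,\varsigma_1,\varsigma_2)$. This gives
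$$
\sum_i\epsilon_i(\varsigma^2V_y)_i\le\frac{\phi^2(\varsigma_1-\varsigma_2)^2+16(\varsigma_1+\varsigma_2-2\varsigma_0)^2}{\Pi_0}+Bs^{1/\mu-1}(\varsigma_1-\varsigma_2)^2.
$$
We have $(\varsigma_i-\varsigma_j)^2\le A^2\eta s$ and $\Pi_0\ge\phi s$. By (4.4), the right side is at most $C\eta/\phi=C\phi^{\mu+1}$.

*The errors.* The terms with $G$ and $f$ contribute at most $4A\eta+3As$.

The choice of $B$ absorbs $3As$. Hence
$$
\operatorname*{ess\,limsup}_{t\uparrow t_0}\Phi\le C\phi^{\mu+1}-(c_1/A)\phi^\mu.
$$
This is negative for small $\eta$, which contradicts Lemma 6. The claim follows.

**Step 2: comparison with averages.** Put $S_r^\pm V(y)=r^{-1}\int_0^rV(y\pm r')\,dr'$. Step 1, with $\ell=0$ and $s=2r$, gives
$$
S_r^+V-S_r^-V\le2\phi+4Br^{1/\mu}.
$$
Both $S_r^-V-S_{2r}^-V$ and $S_{2r}^+V-S_r^+V$ are translates of $\frac12(S_r^+V-S_r^-V)$.

Let $r_*\le1$, and sum over $r=2^{-j}r_*$ for $1\le j\le n$. Here $n=O(\log(1/\eta))$ is chosen so that $\eta^{-A}2^{-n/2}\le\eta$. Using the Hölder bound at the smallest scale, we obtain
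$$
S_{r_*}^+V-\varepsilon_*\le V\le S_{r_*}^-V+\varepsilon_*,\qquad \varepsilon_*=\eta+n\phi+Cr_*^{1/\mu}.
$$
Fix $r_*$ small, and then $\eta_0$ small, so that $\varepsilon_*\le1/24$. Applying these inequalities three times gives
$$
(S_{r_*}^+)^3V-\tfrac18\le V\le(S_{r_*}^-)^3V+\tfrac18. \tag{4.5}
$$

**Step 3: bounding the averages.** Let $Y$ be $(S_{r_*}^-)^3V$ or $-(S_{r_*}^+)^3V$. The convolution kernels involved have two derivatives in $L_1(\mathbb R)$, and the convolutions commute with $\mathcal L$. Write
$$
\partial_y(\varsigma^2V_y)=\partial_y^2(\varsigma^2V)-\partial_y\big((\varsigma^2)_yV\big),
$$
and move all $y$-derivatives outside $\mathcal L$ onto the kernel. Then
$$
Y=I^\alpha(\mathcal LY+f_1),\qquad |f_1(t)|\le C_*(\|V(t)\|_\infty+\eta).
$$
It follows that
$$
Y\le C_*I^\alpha\big[\|V\|_\infty+2\eta\big].
$$
Otherwise the difference of the two sides would have a first positive maximum. At that point its Caputo derivative has essential upper limit at most $-C_*\eta$, contradicting Lemma 6.

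Combine this bound with (4.5), and decrease $\eta_0$ once more. ∎

## 5. Non-explosion under (B)

Reflecting $x^1$ if necessary, assume $\bar b^1\le-1/K$. Take $\Lambda=M^\lambda$ and the symbol $\mathfrak d_B$.

Choose $0<\delta<\min\{\gamma_*,1/2\}$ with $\theta-\lambda\delta<1$. Then choose $q>\max\{p,2N\}$ large and $0<\varepsilon<\min\{1,\lambda-\lambda'\}$ small, so that
$$
\delta+N/q<\gamma_*,\qquad \theta+D_1/q-\lambda\delta<1-\varepsilon.
$$
Put
$$
v=u_0+\mathcal RLu_0+\mathcal Sg_1+\zeta_2.
$$
The first three terms have sup norms bounded in $L_p(\Omega)$, uniformly in $M$. So (3.2) and Lemmas 3–5 give, eventually,
$$
\|v\|_{\sup}+\|z_2\|_{\sup}+\|\mathcal Hz_2\|_{\sup}+\|z_2\|_{X_q}\le M^{1-\varepsilon},\qquad \|u\|_{X_p(\tau)}^p\le M^{D+1}. \tag{5.1}
$$
From now on we argue pathwise, for such $M$ with $M>\|u_0\|_\infty$.

**The remainder.** By (2.8), on $[0,\tau]$,
$$
w:=u-v=\mathcal R(\partial_1\Xi+z_2),\qquad \Xi=\bar b^1F(u)+\Lambda\mathcal Hz_2.
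$$
By (5.1) and the assumptions on $F$,
$$
\big|\Xi-\bar b^1|w|^{1+\lambda}\big|\le C\Lambda M^{1-\varepsilon}. \tag{5.2}
$$
The norm $\|\Xi\|_{X_q(\tau)}$ is bounded by a fixed power of $M$. Since $q>2N$, estimate (2.4) with $s=1$ bounds $\sup_{t\le\tau}\|w(t)\|_{C^{1/2}}$ by a fixed power of $M$ as well.

Let $\Xi^n$ and $z_2^n$ be spatial mollifications, and put $w^n=\mathcal R(\partial_1\Xi^n+z_2^n)$. By (2.4) with $s=3$, we have $w^n\in C([0,\tau];C_0^2)$. By (2.4) with $s=1$, we have $w^n\to w$ in $C([0,\tau];C^{1/2})$. Also $\Xi^n\to\Xi$ uniformly, because $\Xi$ is uniformly continuous in $x$, uniformly in $t$. Thus, for large $n$, we have $|w^n|\le2M$, and (5.2) holds for $\Xi^n,w^n$.

**Rescaling.** Put
$$
a_0=\inf_{x^1}a^{11}-\frac1{2K},\qquad \hat a=a^{11}-a_0,\qquad \hat b=b^1-\partial_1a^{11},\qquad \hat c=c-\partial_1\hat b.
$$
Then
$$
Lw=L_0w+\partial_1(\hat a\,\partial_1w+\hat bw)+\hat cw.
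$$
By (B), the coefficients of $L_0$ do not depend on $x^1$. It has no zero-order term. Its leading matrix is $a$ with $a^{11}$ replaced by $a_0$, which is nonnegative by (H1). Since $\hat a\ge1/(2K)$, both $\sqrt{\hat a}$ and $\partial_1\sqrt{\hat a}$ are bounded.

The function $V(t,y,x')=M^{-1}w^n(t,\Lambda y,x')$ satisfies (4.2). Here $\mathcal L$ is the rescaled $L_0$, and
$$
\mathfrak b=-\bar b^1,\qquad \varsigma=\frac{\sqrt{\hat a}}\Lambda,\qquad G=\frac{\Xi^n-\bar b^1|w^n|^{1+\lambda}+\hat bw^n}{M\Lambda},\qquad f=\frac{z_2^n+\hat cw^n}M,
$$
all evaluated at $(t,\Lambda y,x')$. The hypotheses of Proposition 7 hold with $\eta=M^{-\varepsilon}$ and a constant $A$ independent of $M$ and $n$.

Apply the proposition, let $n\to\infty$, and use $\|v\|_{\sup}\le M^{1-\varepsilon}$. Eventually,
$$
\|u(t)\|_\infty\le\frac M2+C_*I^\alpha\big[\|u(\cdot)\|_\infty\big](t),\qquad t\le\tau. \tag{5.3}
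$$

**Conclusion.** Suppose that $\rho=T$ and that $\tau_M<T$ for every $M$. Put $U(t)=\sup_{r\le t}\|u(r)\|_\infty$. Evaluating (5.3) at $\tau_M$ gives
$$
M\le2C_*I^\alpha U(\tau_M)\qquad\text{for all }M\ge M_1(\omega).
$$
Since $U$ is nondecreasing, so is $I^\alpha U$. Hence, for $t\in[\tau_M,\tau_{2M}]$ and $M\ge M_1$,
$$
U(t)\le2M\le4C_*I^\alpha U(t).
$$
Thus $U\le M_1+4C_*I^\alpha U$ on every interval $[0,\tau_M]$. Gronwall's lemma bounds $U(\tau_M)=M$ independently of $M$, a contradiction. This proves (3.1) under (B). ∎

## 6. Non-explosion under (A)

Take $\Lambda=M^\lambda$ and the symbol $\mathfrak d_A$. Note that
$$
\min\{\gamma_*,\ \gamma_*/2+d/4\}=1-\chi.
$$
So we can choose $\delta<\gamma_*$ and $\delta'<1$ as in Lemma 4, then $q\ge p$ large and $\varepsilon>0$ small, such that
$$
\theta+D_1/q+\lambda(1-\delta')<1-\varepsilon.
$$
Put $p_1=p$ and $p_2=q$. Use (3.2) together with (2.5) for $s=0$. For the sup norms, use (2.7) with a sufficiently small $\delta$. Eventually, for $j=1,2$,
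$$
\Lambda\big(\|z_j\|_{X_{p_j}}+\|\zeta_j\|_{X_{p_j}}\big)+\|\zeta_j\|_{\sup}\le M^{1-\varepsilon},\qquad \|u\|^p_{X_p(\tau)}\le M^{D+1}. \tag{6.1}
$$

We again argue pathwise. By Lemma 2, there is a mollification $w_0$ of $u_0$ such that $\zeta_0=(1+\mathcal RL)(u_0-w_0)$ satisfies $\Lambda\|\zeta_0\|_{X_p}+\|\zeta_0\|_{\sup}\le1$. Put
$$
w=u-\zeta_0-\zeta_1-\zeta_2.
$$
By (2.8) and Lemma 2, $w\in X_p^1(\tau)\cap C([0,\tau];C_0)$. Write
$$
F(u)-F(w)=\mathfrak a\,(\zeta_0+\zeta_1+\zeta_2),\qquad |\mathfrak a|\le C\Lambda.
$$
Then
$$
w=w_0+I^\alpha\big(Lw+\operatorname{div}(\bar bF(w))+f_1+f_2\big),
$$
where
$$
f_1=\operatorname{div}\big(\bar b\,\mathfrak a(\zeta_0+\zeta_1)\big)+\mathcal Dz_1,\qquad f_2=\operatorname{div}(\bar b\,\mathfrak a\zeta_2)+\mathcal Dz_2.
$$
By (6.1), $\|f_j\|_{X^{-1}_{p_j}(\tau)}\le CM^{1-\varepsilon}$. So we can write $f_j=G_j^0+\partial_iG_j^i$, where the vector $G_j=(G_j^0,\dots,G_j^d)$ satisfies $\|G_j\|_{X_{p_j}(\tau)}\le CM^{1-\varepsilon}$.

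**Energy inequality.** Let $\mathsf e(t)=E_{\alpha,1}(Kt^\alpha)$, so that $\mathsf e=1+KI^\alpha\mathsf e$. Put $k_0=M/(4\mathsf e(T))$, and take $M$ so large that $k_0\ge\|u_0\|_\infty$. For $k\ge k_0$, the function $y=w-k\mathsf e$ satisfies $y(0)\le0$ and
$$
\partial_t^\alpha y=\Phi:=Ly+(c-K)k\mathsf e+\operatorname{div}(\bar bF(w))+f_1+f_2.
$$

For smooth functions, (4.1) and convexity give $\frac12\partial_t^\alpha y_+^2\le y_+\partial_t^\alpha y$. For $\alpha=1$ this is the chain rule. Apply this after mollifying $y-y(0)$ in time, as in Lemma 6. All positive parts are supported in one fixed ball, on which $y\in L_2(H^1)$ and $\Phi\in L_2(H^{-1})$. We may therefore pass to the limit and obtain
$$
\tfrac12\|y_+\|_2^2\le I^\alpha(\Phi,y_+)\qquad\text{a.e. on }(0,\tau).
$$

The term $(c-K)k\mathsf e$ is nonpositive. The flux term vanishes, since $\operatorname{div}\bar b=0$ and
$$
\int F(w)\,\bar b\cdot\nabla y_+\,dx=\int\bar b\cdot\nabla\Big(\int_0^{y_+}F(r+k\mathsf e)\,dr\Big)dx=0.
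$$
Set $\Psi(t)=\int_{\{y(t)>0\}}(|G_1|^2+|G_2|^2)\,dx$. Ellipticity and Young's inequality give
$$
\|y_+\|_2^2+I^\alpha\|\nabla y_+\|_2^2\le CI^\alpha\big(\|y_+\|_2^2+\Psi\big).
$$
By Gronwall's lemma, the left side is at most $CI^\alpha\Psi$. Apply Young's convolution inequality to the first term and $I^{1-\alpha}$ to the second. For $0\le1-1/r<\alpha$, this yields
$$
\|y_+\|^2_{L_{2r}(0,\tau;L_2)}+\|\nabla y_+\|^2_{X_2(\tau)}\le C\int_0^\tau\Psi\,dt.
$$

Fix $N<p_0<p$ and put $1/s=1/2-1/p_0$. Use the last bound with $r=1$ and with $1-1/r=2/(p_0-d)<\alpha$. The Gagliardo–Nirenberg inequality
$$
\|y_+\|_s\le C\|y_+\|_2^{1-d/p_0}\|\nabla y_+\|_2^{d/p_0}
$$
and Hölder's inequality in time then give
$$
\|y_+\|^2_{X_2(\tau)}+\|y_+\|^2_{X_s(\tau)}\le C\int_0^\tau\Psi\,dt. \tag{6.2}
$$

**Iteration.** Let $k_n=k_0(2-2^{-n})$, and let $Y_n$ be the measure of $\{w>k_n\mathsf e\}$ in $(0,\tau)\times\mathbb R^d$. Apply (6.2) with $k=k_n$, and use the inequalities of Chebyshev and Hölder:
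$$
Y_{n+1}+Y_{n+1}^{1-2/p_0}\le C4^nM^{-2\varepsilon}\big(Y_n^{1-2/p}+Y_n^{1-2/q}\big). \tag{6.3}
$$

For large $M$ we have $\{w>k_0\mathsf e\}\subset\{|u|>1\}$. So $Y_0\le M^{D+1}$ by (6.1). Inequality (6.3) implies
$$
Y_{n+1}\le C4^nM^{-2\varepsilon}\max\{Y_n,1\}.
$$
Hence there is a fixed $n_0$ such that $Y_{n_0}\le M^{-\varepsilon}$ for all large $M$.

The sequence $Y_n$ is nonincreasing. For $n\ge n_0$, (6.3) therefore gives
$$
Y_{n+1}\le C^{n+1}Y_n^{1+\iota},\qquad 1+\iota=\frac{1-2/p}{1-2/p_0}>1.
$$
For large $M$ the starting value $Y_{n_0}$ is small enough for the standard fast-convergence lemma, so $Y_n\to0$. Thus $w\le2k_0\mathsf e\le M/2$.

The same argument applies to $-w$. Consequently, eventually,
$$
\sup_{t\le\tau}\|u(t)\|_\infty\le M/2+1+2M^{1-\varepsilon}<M.
$$
On $\{\rho=T\}$ this forces $\tau_M=T$. This proves (3.1) under (A) and completes the proof of Theorem 1. ∎
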